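\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[The minimal genus problem]{The minimal genus problem for surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal genus of every homology class of non-negative square in the spin double planes of general type. It is the value allowed by the adjunction inequality. For smooth surfaces of even degree in $\CP^3$ we prove the same formula, except possibly for the multiples of finitely many classes up to diffeomorphism. Most of the minimizing surfaces are found in a $K3$ surface and carried over by a degeneration.
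\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a minimal complex surface of general type with $b_2^+>1$ and canonical class $K$. If a connected embedded oriented surface of genus $g$ represents a non-zero class $A$ with $A^2\geq 0$, then the adjunction inequality of Seiberg-Witten theory \cite{GS,KM,OS} gives
\begin{equation}\label{eqn adj}
2g-2\geq A^2+|K\cdot A|.
\end{equation}
The minimal genus problem asks for the smallest $g$ that actually occurs. Outside general type, much is known for rational and ruled surfaces \cite{LL1,LL2}, for the $K3$ surface \cite{La} and for 4-manifolds with a free circle action \cite{FV}; see the survey \cite{DL}, and \cite{SS} for results on some exotic 4-manifolds. Hamilton \cite{Ha} proved that equality is attained in \eqref{eqn adj} for the classes orthogonal to $K$ in the elliptic surfaces $E(n)$. Equality is not always attained: Nakashima \cite{Na} found counterexamples in products of a torus and a surface of higher genus.

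Hamilton names the surfaces of general type as the remaining case among minimal simply-connected complex surfaces. Here equality holds for the classes of connected complex or symplectic curves, hence by Donaldson's theorem \cite{Do} for large multiples of symplectic classes, and for classes that fit into an embedded nucleus. We know of no simply-connected surface of general type for which the minimal genus has been found for all classes of non-negative square. Our first theorem does this for an infinite family.

\begin{thm}\label{thm double}
Let $X$ be the double cover of $\CP^2$ branched along a smooth curve of degree $2n$, with $n\geq 5$ odd. Then every non-zero class $A\in H_2(X;\Z)$ with $A^2\geq 0$ has minimal genus
\begin{equation}\label{eqn main}
1+\tfrac12\left(A^2+|K\cdot A|\right).
\end{equation}
\end{thm}

These are the double planes of general type that are spin. For the spin surfaces of general type in $\CP^3$ we get almost the same statement.

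\begin{thm}\label{thm hyp}
Let $X\subset\CP^3$ be a smooth surface of even degree $d\geq 6$ with hyperplane class $h$, and let $A$ be a non-zero class with $A^2\geq 0$.
\begin{enumerate}
\item If $(h\cdot A)^2\geq dA^2$, then the minimal genus of $A$ is \eqref{eqn main}.
\item Up to self-diffeomorphisms of $X$, there are at most finitely many primitive $A$ whose minimal genus is not \eqref{eqn main}. The formula holds for all multiples of the other primitive classes.
\end{enumerate}
\end{thm}

Thus the adjunction bound of a primitive class of non-negative square is attained as soon as it exceeds a constant depending only on $d$. Part (1) covers all classes of square zero. By the Hodge index theorem it also covers all algebraic classes of non-negative square, whether or not they contain a curve.

As in \cite{Ha}, we begin by moving classes with diffeomorphisms. In general type this leaves four integer parameters, and it leaves classes of small square and large degree, for which the expected dimension of complex curves is very negative. We treat them by letting $X$ degenerate to a non-normal surface whose normalization is a $K3$ surface $S$. A surface in $S$ that meets the preimage $Z$ of the double curve positively gives a surface in $X$ with equality in \eqref{eqn adj}. To find such surfaces we use that they need not be holomorphic for the same complex structure as $Z$.

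We do not treat non-spin surfaces or classes of negative square. The finiteness in Theorem \ref{thm hyp} is not effective, and we do not know if any exception exists.

\subsection*{Notations} From now on $X$ is one of the surfaces in the two theorems. For a double plane, $h$ denotes the preimage of a line and we set $d=2$. In both cases $X$ is simply-connected, $h$ is primitive, $h^2=d$ and $K=rh$, where $r=d-4$ for a hypersurface and $r=n-3$ for a double plane. Both $d$ and $r$ are even and positive. Homology is integral and is identified with cohomology. Embedded surfaces are smooth, closed and oriented.

\section{Action of the diffeomorphism group}

\begin{defn}
A class $A\in H_2(X)$ is {\em sharp} if it is represented by a connected surface for which \eqref{eqn adj} is an equality.
\end{defn}

We have to show that classes are sharp. Since $A$ and $-A$ have the same minimal genus, we always assume $h\cdot A\geq 0$. The following is due to Kronheimer-Mrowka; see \cite[Lemma 14]{La} or \cite[Section 3]{Ha}.

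\begin{lem}\label{lem multiple}
If $A\neq0$ is sharp and $A^2\geq 0$, then every non-zero multiple of $A$ is sharp.
\end{lem}

The lattice $H_2(X)$ is even and unimodular with $b_2^\pm\geq 3$. By Wall's theorem \cite{Wa} the class $h$ lies in a hyperbolic summand $H$, so $h^\perp$ contains $2H$. We use the spinor norm for which reflections in vectors of square $-2$ have norm $1$.

\begin{thm}[Ebeling, Beauville]\label{thm monodromy}
Every isometry of $h^\perp$ that has real spinor norm $1$ and acts trivially on $(h^\perp)^*/h^\perp$ is induced by an orientation preserving diffeomorphism of $X$ fixing $h$.
\end{thm}

For hypersurfaces this is in \cite{Be}. For double planes it is Ebeling's description \cite{Eb} of the monodromy group of a singularity, applied to $z^2+x^{2n}+y^{2n}$. Its Milnor fibre is the complement of a smooth curve in the class $h$, and its Milnor lattice modulo the radical is $h^\perp$.

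\begin{prop}\label{prop orbit}
Suppose that $h,B_1$ and $h,B_2$ are bases of primitive sublattices of $H_2(X)$, with $B_1^2=B_2^2$ and $h\cdot B_1=h\cdot B_2$. Then some diffeomorphism fixes $h$ and maps $B_1$ to $B_2$.
\end{prop}
\begin{proof}
Orthogonal projection identifies $H_2(X)/\Z h$ with $(h^\perp)^*$. The projections of the $B_i$ are primitive in this lattice and have the same square. Their classes modulo $h^\perp$ are determined by $h\cdot B_i$ modulo $d$, hence agree. By Eichler's criterion \cite[Proposition 3.3]{GHS}, two such vectors in the dual of an even lattice containing $2H$ are related by a product of Eichler transvections. Theorem \ref{thm monodromy} applies to this product.
\end{proof}

The non-zero multiples of $h$ are represented by smooth curves and are sharp. Any class outside $\Z h$ can be written as
\begin{equation}\label{eqn normal}
A=jh+mB,\qquad m\geq 1,\qquad h\cdot B=b,\qquad 0\leq b<d,\qquad B^2=2c,
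\end{equation}
where $h,B$ is a basis of a primitive sublattice $M$. By Proposition \ref{prop orbit}, sharpness depends only on $(j,m,b,c)$. We have
\begin{equation}\label{eqn disc}
(h\cdot A)^2-dA^2=m^2(b^2-2cd).
\end{equation}
We call $A$ {\em hyperbolic}, {\em degenerate} or {\em definite} if this number is positive, zero or negative, respectively. These words describe the form on $M$.

\section{Smoothing along the double curve}

Let $X_0=\{F_0=0\}$ be a surface of degree $d$ in $\CP^3$, or a double plane $z^2=f$ with $\deg f=2n$ in the total space of $\mathcal{O}_{\CP^2}(n)$. Let $G$ be a general form of degree $d$, respectively $2n$. For small $\epsilon\neq0$ the surface $X_\epsilon=\{F_0=\epsilon G\}$ is smooth, and we identify it with $X$ by a diffeomorphism preserving $h$.

Suppose that $X_0$ has ordinary singularities. This means that it has a double curve $D$ and normal crossings along $D$, apart from finitely many triple points and pinch points. The normalization $\phi\colon S\to X_0$ is then smooth, and $Z=\phi^{-1}(D)$ is a nodal curve that doubly covers $D$. With $\ell=\phi^*h$ we have
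\begin{equation}\label{eqn conductor}
K_S+Z=r\ell.
\end{equation}

\begin{defn}
We call $(S,Z)$ a {\em model} for $X$ if $S$ is connected, simply-connected and spin and $Z$ is irreducible. A connected surface $\Gamma\subset S$ is {\em positive} if $-\chi(\Gamma)=\Gamma^2+K_S\cdot\Gamma$ and $\Gamma$ meets $Z$ only at smooth points, transversely and with positive sign.
\end{defn}

By \eqref{eqn conductor} the class of $Z$ in a model is divisible by $2$.

\begin{lem}\label{lem models}
\begin{enumerate}
\item Every $K3$ surface whose Picard group is generated by an ample class $\ell$ of square $d$ underlies a model for $X$.
\item Let $X$ be a hypersurface and $d=2ae^2$ with $a,e\geq1$. Then $\CP^1\times\CP^1$ with $\ell=(e,ea)$ underlies a model for which $D$ has geometric genus at least $3$.
\end{enumerate}
\end{lem}
\begin{proof}
For $d=2$ the $K3$ surface is a double plane $y^2=f_6$ with smooth branch curve \cite{SD}. Choose a general form $g$ of degree $r$ and map it by $z=yg$ to $X_0=\{z^2=f_6g^2\}$. Then $Z=\{g=0\}$ is smooth and connected.

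In the other cases $\ell$ is very ample \cite{SD}, and we let $\phi$ be a general projection to $\CP^3$. The image has ordinary singularities, and $D$ is irreducible by Franchetta's theorem; both results are stated in \cite[Section 2]{CF}. The classical formulas for such surfaces \cite[Section 4.6]{GH}, \cite{Pi} give for the number $p$ of pinch points and the geometric genus $g_D$ of $D$
\begin{align*}
p&=6d+4\,\ell\cdot K_S+K_S^2-c_2(S),\\
4g_D-4&=4d^2-34d+(2d-24)\,\ell\cdot K_S-5K_S^2+3c_2(S).
\end{align*}
For the $K3$ surface $p=6d-24$. In case (2) we have $-\ell\cdot K_S=2e(a+1)\leq d+2$, so $p\geq 2d-4$. Hence $Z\to D$ is ramified and $Z$ is irreducible. In case (2) we also get $g_D=\frac12(d-3)(d-4)$ for $e=1$, and at least this value for $d\geq12$. The only other case is $d=8$, $e=2$, where $g_D=6$.
\end{proof}

We now describe a part of $X$ in terms of the model. Remove small balls around the triple points, the pinch points and the zeros of $G$ on $D$. Let $S^\circ$, $Z^\circ$ and $D^\circ$ be what remains of $S$, $Z$ and $D$. Then $Z^\circ$ is a connected surface with boundary and $D^\circ=Z^\circ/\tau$ for a free involution $\tau$. Let $W$ be the complement of an open tubular neighbourhood of $Z^\circ$ in $S^\circ$. Its interior is isotopic to $S\setminus Z$.

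Along $D^\circ$ the family $X_\epsilon$ has the local form $xy=\epsilon$. Hence the part $U$ of $X$ outside the balls is obtained from $W$ by gluing the normal circle bundle of $Z^\circ$ to itself, by an involution that covers $\tau$ and reverses the circles. This is the usual description of a normal connected sum \cite{Go}. The seam $Y\subset U$ is a circle bundle over $D^\circ$. The normal circles over a loop $\gamma$ in $Z^\circ$ form a {\em rim torus} $R_\gamma$.

\begin{prop}\label{prop glue}
For every model there are a subgroup $\cH\subset H_2(X)$ containing $h$ and a surjective homomorphism $\pi\colon\cH\to H_2(S)$ that preserves intersection numbers and maps $h$ to $\ell$, with the following properties.
\begin{enumerate}
\item The kernel of $\pi$ consists of the classes $R_\gamma$. Each of them is represented by an embedded torus.
\item If $A\in\cH$ has $h\cdot A>0$ and $\pi(A)$ is represented by a positive surface that meets $Z$, then $A$ is sharp.
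\item The map $H_2(S\setminus Z)\to H_2(S)$ lifts to a homomorphism $\theta$ with values in $\cH$, whose image contains $\ker\pi$. For a connected surface $\Gamma\subset S\setminus Z$, the class $\theta(\Gamma)$ is represented by a surface of the same genus.
\end{enumerate}
\end{prop}
\begin{proof}
We have $H_2(U,Y)=H_2(S^\circ,Z^\circ)$. This group contains $H_2(S^\circ)=H_2(S)$, because $H_2(Z^\circ)=0$. Let $\cH'\subset H_2(U)$ be the preimage of $H_2(S)$ and $\pi\colon\cH'\to H_2(S)$ the induced map. Its kernel is the image of $H_2(Y)=H_1(D^\circ;\Z^-)$, where $\Z^-$ is the local system of the double cover. The coefficient sequence $0\to\Z\to\Z[\Z_2]\to\Z^-\to0$ shows that $H_1(Z^\circ)$ maps onto this group. So $\ker\pi$ consists of the classes $R_\gamma$. The torus $R_\gamma$ becomes embedded if we give the normal circles different radii at the crossings of $\gamma$.

Let $\Gamma\subset S$ meet $Z$ transversely at smooth points, all of the same sign. Their number is even. By an isotopy preserving $Z$ we arrange that $\Gamma\subset S^\circ$, that $\Gamma\cap Z$ is invariant under $\tau$, and that $\Gamma$ consists of normal disks near $Z$. Then $\Gamma\cap W$ closes up to a surface $\hat\Gamma\subset U$ with
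\begin{equation}\label{eqn chi}
\pi(\hat\Gamma)=\Gamma,\qquad\chi(\hat\Gamma)=\chi(\Gamma)-|\Gamma\cdot Z|.
\end{equation}
Every class in $S$ has such a representative, since intersection points of opposite sign can be removed by tubing along $Z$. Thus $\pi$ is onto.

Two surfaces $\hat\Gamma$ built from disjoint sets of points on $Z$ intersect exactly as they do in $S$. Rim tori can be made disjoint from them and from each other. Therefore $\pi$ preserves intersection numbers. As the form on $H_2(S)$ is non-degenerate, $\pi$ descends to the image $\cH$ of $\cH'$ in $H_2(X)$. A general curve in $X_0$ cut out by a linear form misses the balls. The corresponding curve in $X_\epsilon$ lies in $U$ and shows that $h\in\cH$ and $\pi(h)=\ell$. We have proved (1), and (3) follows by including the interior of $W$ in $U$.

In (2), let $\Gamma$ be the positive surface. Then $A-\hat\Gamma=R_\gamma$ for some $\gamma$. Apply an isotopy of $(S,Z)$ that moves one point of $\Gamma\cap Z$ around $\gamma$, in the suitable direction, and fixes the others. Its trace in $W$ shows that the class of $\hat\Gamma$ changes by $R_\gamma$. We may thus assume that $\hat\Gamma$ represents $A$. By \eqref{eqn conductor} and \eqref{eqn chi} we have $-\chi(\hat\Gamma)=A^2+K\cdot A$.
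\end{proof}

\begin{rem}\label{rem primitive}
If $B\in\cH$ and $\ell,\pi(B)$ is a basis of a primitive sublattice of $H_2(S)$, then $h,B$ is a basis of a primitive sublattice of $H_2(X)$. Indeed, the first pair has dual classes in $H_2(S)$, and their lifts to $\cH$ are dual to the second pair.
\end{rem}

\section{Positive surfaces in the $K3$ surface}

Let $\Lambda=3H\oplus2(-E_8)$ be the $K3$ lattice, with standard bases $\mathsf e_i,\mathsf f_i$ of the summands $H$. We use the standard facts on periods and nef classes from \cite{Hu}. Given $A$ as in \eqref{eqn normal}, put
\begin{equation}\label{eqn K3 classes}
\ell=\mathsf e_1+\tfrac d2\mathsf f_1,\qquad B_S=b\,\mathsf f_1+\beta,\qquad A_S=j\ell+mB_S,
\end{equation}
where $\beta$ is a primitive vector of square $2c$ in the second and third summand. Then $\ell,B_S$ is a basis of a primitive sublattice $M_S$ isometric to $M$.

\begin{lem}\label{lem transfer}
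Suppose that $h\cdot A>0$ and that there is a $K3$ model, marked so that $\phi^*h=\ell$, in which $A_S$ is represented by a positive surface. Then $A$ is sharp.
\end{lem}
\begin{proof}
Lift $B_S$ to $B'\in\cH$. Since $Z\cdot A_S=r\,h\cdot A>0$, the class $jh+mB'$ is sharp by Proposition \ref{prop glue}. It is the image of $A$ under a diffeomorphism, by Remark \ref{rem primitive} and Proposition \ref{prop orbit}.
\end{proof}

\begin{prop}\label{prop hyperbolic}
Every hyperbolic class $A$ with $A^2\geq0$ is sharp.
\end{prop}
\begin{proof}
By Lemma \ref{lem multiple} we may assume that $A$ is primitive. We have $h\cdot A>0$. Since $M_S$ has signature $(1,1)$, there is a marked $K3$ surface $S_\infty$ with Picard group $M_S$. Changing the marking by a sign and by reflections in classes of square $-2$, we make $A_S$ nef. The class $\ell$ need not be nef, but it lies in the positive cone.

In the local deformation space of $S_\infty$ choose a sequence $S_i\to S_\infty$ of surfaces with Picard group $\Z\ell$. On these $\ell$ is ample, so Lemma \ref{lem models} gives models $(S_i,Z_i)$. The curves $Z_i$ all have class $r\ell$. Their areas with respect to a continuous family of K\"ahler metrics are therefore bounded. By Bishop's theorem \cite{Bi}, a subsequence converges in the Hausdorff sense to a complex curve $Z_\infty\subset S_\infty$. We need no other information about this curve.

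We claim that $A_S$ is represented in $S_\infty$ by a connected surface $\Gamma$ with $-\chi(\Gamma)=A_S^2$ that meets $Z_\infty$ in finitely many points and is a complex curve near them. By Saint-Donat \cite{SD} there are two cases. In the first, $|A_S|$ has no base points and its general member is smooth and connected; this member will do. In the second, $A_S=aE+N$ with $a\geq2$, where $E$ is the fibre and $N$ a section of an elliptic fibration.

In the second case, the fibrewise exponential map identifies a neighbourhood of $N$ holomorphically with a neighbourhood of the zero section in its normal bundle. Choose $a$ smooth fibres not contained in $Z_\infty$. In each of them choose a small circle around the point on $N$ that misses $Z_\infty$. Let $s$ be a meromorphic section of the normal bundle with simple poles exactly at these fibres. For small $\epsilon$, the graph of $\epsilon s$ is close to the fibres near the circles, and we join it to them there. For general $\epsilon$ the graph is not contained in $Z_\infty$. The resulting surface has genus $a$ and proves the claim.

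Choose a smooth trivialization of the family of $K3$ surfaces that is holomorphic near the points of $\Gamma\cap Z_\infty$, and use it to view $\Gamma$ in $S_i$. For large $i$, the curve $Z_i$ meets $\Gamma$ only in the interiors of finitely many small holomorphic disks. After a small general translation of these disks, cut off near their boundaries, $\Gamma$ is positive in $(S_i,Z_i)$. Now apply Lemma \ref{lem transfer}.
\end{proof}

\section{Minimal genus problem for double planes}

Let $X$ be a double plane. By \eqref{eqn disc} and Proposition \ref{prop hyperbolic}, the classes that remain have
\begin{equation}\label{eqn remaining}
b=0,\ c\geq0\qquad\text{or}\qquad b=1,\ c\geq1.
\end{equation}
We represent them directly in $X$, following the constructions for $E(n)$ in \cite{Ha}.

\begin{lem}\label{lem config}
The manifold $X$ contains a surface $F$ of genus $\frac12(n-1)$, a torus $R$ and spheres $E$, $E'$, $V$ with the following properties.
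\begin{enumerate}
\item $F^2=R^2=0$, the spheres have square $-2$, and $h=E+2F$, $E'=E+R$ in homology.
\item The surfaces $F,E',V,R$ form a chain: consecutive ones meet in a single positive transverse point and the others are disjoint.
\item $E$ meets $F$ in a single positive transverse point and is disjoint from $V$ and $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a small $\delta>0$. In the weighted projective space with coordinates $x_0,x_1,x_2,x,y$ of weights $1,1,1,2,n$ consider the surfaces
\begin{equation*}
x_0x_2-x_1^2=\epsilon x,\qquad y^2=x^n-nxx_1^{2n-2}+\delta(x_0^{2n}+x_2^{2n}).
\end{equation*}
As $n$ is odd, they miss the singular points of the ambient space. For $\epsilon\neq0$ we can eliminate $x$ and get a double plane. For $\epsilon=0$ the only singularity is a node at $x_0=x_1=x_2=0$. So the double plane is smooth for small $\epsilon\neq0$ and is diffeomorphic to the resolution of the nodal surface \cite{At}, by a diffeomorphism that preserves $h$.

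The function $t=x_0/x_1$ fibres this resolution over $\CP^1$. The exceptional sphere $E$ is a section, and the divisor $x_0=0$ shows that $h=E+2F$ for a fibre $F$. Over $t\in\mathbb{C}^*$ the fibres are the curves
\begin{equation*}
y^2=x^n-nx+w,\qquad w=\delta(t^{2n}+t^{-2n}),
\end{equation*}
completed by their point $\infty$ on $E$. They are smooth unless $|w|=n-1$.

Let $I$ be a thin annulus around the circle $|t|=1$ on which $|w|<1$. The family over the disk $|w|<1$ is trivial. Hence the fibration over $I$ is a product $F\times I$ in which $E$ is $\{\infty\}\times I$. Let $t_0>1$ be the real number with $w=n-1$. At both ends of the interval $[t_0^{-1},t_0]$ the same non-separating curve $\gamma'\subset F\setminus\{\infty\}$ vanishes. The two vanishing disks form a sphere $V$ of square $-2$. We choose the product structure so that over $I$ this sphere is $\gamma'$ times an arc.

Choose a simple closed curve $\gamma\subset F\setminus\{\infty\}$ that meets $\gamma'$ once. Let $R=\gamma\times\{|t|=1\}$, oriented so that $R\cdot V=1$. Choose also a loop through $\infty$ that is isotopic to $\gamma$ and meets $\gamma'$ once. We obtain a section $E'$ from $E$ by letting the point $\infty$ run around this loop as $|t|$ increases through a short interval of values greater than $1$, inside $I$. For one of the two directions $E'=E+R$ in homology. This section misses $R$ and meets $V$ once. Finally, take $F$ over a point that lies neither on the unit circle nor on the real axis.
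\end{proof}

Each of these surfaces satisfies
\begin{equation}\label{eqn formal}
-\chi(\Gamma)=\Gamma^2+K\cdot\Gamma.
\end{equation}
Suppose that a surface $\Gamma$, possibly disconnected, satisfies \eqref{eqn formal} and meets a sphere $N$ of square $-2$ with $K\cdot N=0$ in $e\geq2$ points, all transverse and positive. Identify the normal bundle of $N$ with $\mathcal{O}(-2)$. Join $\Gamma$ to the graph of a small meromorphic section with simple poles at these points and $e-2$ simple zeros. We call this {\em adding $N$}. The result represents $\Gamma+N$ and satisfies \eqref{eqn formal}. It meets $N$ positively, and it acquires one more positive intersection point with a surface that crosses $N$ once positively. All components of $\Gamma$ that met $N$ are joined into one.

\begin{lem}\label{lem chain}
Let $A=pF+aE'+vV+qR$ with $p,q\geq0$ and $a,v\geq1$. If $A\cdot E'\geq0$ and $A\cdot V\geq0$, then $A$ is sharp.
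\end{lem}
\begin{proof}
Start with $p$ parallel copies of $F$ and $q$ of $R$. When $a'$ copies of $E'$ and $v'$ copies of $V$ remain to be added, the current surface meets $E'$ in at least $2a'-v'$ points and $V$ in at least $2v'-a'$ points. If $v'>a'$ we can add $V$. If $a'>v'$ or $a'=v'\geq2$ we can add $E'$. If $a'=v'=1$ we finish by taking the union with both spheres and smoothing all intersection points. Each sphere is used at least once, so the final surface is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm double}]
Let $A$ satisfy \eqref{eqn remaining}. By Proposition \ref{prop orbit} we may choose the class $B$ in \eqref{eqn normal} freely, subject to the values of $b$ and $c$ and to primitivity. The latter is clear in each case below, since $F,E',V,R$ span a unimodular lattice.

Suppose first that $b=1$ and $j\leq0$. Take $B=F+E'+V+cR$. As $h=2F+E'-R$, we have
\begin{equation*}
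A=(2j+m)F+(j+m)E'+mV+(cm-j)R.
\end{equation*}
Here $2j+m=h\cdot A\geq0$, hence $j+m\geq1$. Moreover $A\cdot E'=0$ and $A\cdot V=(c-1)m\geq0$. Lemma \ref{lem chain} shows that $A$ is sharp.

In all other cases $j\geq0$, and $j=0$ only if $b=0$. Take $B=bF+\beta$, where $\beta=V+(c+1)R$ for $c\geq1$ and $\beta=R$ for $c=0$. Then
\begin{equation*}
A=A_1+A_2,\qquad A_1=jE+(2j+bm)F,\qquad A_2=m\beta.
\end{equation*}
Since $A_1\cdot E\geq0$, for $j\geq1$ we get a connected surface $\Gamma_1$ in the class $A_1$ by adding $E$ repeatedly to a union of fibres. For $c\geq1$ we have $A_2\cdot V\geq0$ and get $\Gamma_2$ in the same way from $V$ and copies of $R$ over concentric circles in $I$.

It remains to connect the pieces. We use the circle sum of Li-Li \cite{LL2}. It cuts two disjoint surfaces along the two boundary circles of an embedded annulus and reconnects them by two parallel copies of the annulus. This requires a normal field on the annulus that is tangent to the surfaces at the ends. It preserves the total class and Euler characteristic. The annuli we use are the products of $\gamma$ with radial arcs in $I$ that avoid the real axis. Their normal bundle is framed by the normal direction to $\gamma$ in $F$ and the angular direction in $I$. A field that turns in this frame gives the circle sum, and we can choose its final direction to make the orientations agree.

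For $c=0$, successive circle sums of $m$ copies of $R$ give a torus $\Gamma_2$ in the class $A_2$. If $j=0$ we are done. Otherwise place one fibre of $\Gamma_1$ over a point of $I$ outside the concentric circles, and the others outside $I$. Form the circle sum of this fibre and the outermost copy of $R$. The result is connected, because $\gamma$ does not separate $\Gamma_1$. It represents $A$ and satisfies \eqref{eqn formal}.
\end{proof}

\section{Minimal genus problem for surfaces in $\CP^3$}

Let $X$ now be a hypersurface. For the degenerate classes we use the second model of Lemma \ref{lem models}.

\begin{prop}\label{prop degenerate}
Every degenerate class is sharp.
\end{prop}
\begin{proof}
Write $M=\Z\lambda\oplus\Z T$, where $T$ generates the radical and $h=e\lambda+qT$ with $e\geq1$. Then $e$ and $q$ are coprime, $\lambda^2=2a$ and $d=2ae^2$. Consider the model $S=\CP^1\times\CP^1$ with $\ell=(e,ea)$.

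We first find two rim tori with dual classes. Since $g_D\geq3$, there is a subsurface $P\subset D^\circ$ of genus $2$ with one boundary circle over which the double cover is trivial. Thus $P\times S^1\subset Y$. A loop in $P\times\{\ast\}$ has two push-offs into $W$. Their difference defines a homomorphism from $H_1(P)$ to $H_1(W)=H_1(S\setminus Z)$. This group is cyclic, because $Z$ is irreducible and $S$ is simply-connected. Hence the kernel contains classes $\gamma_1,\gamma_2$ with $\gamma_1\cdot\gamma_2=1$. Chains in $W$ bounding the differences close up to cycles in $U$ that cross $Y$ along the $\gamma_i$. Ordering and orienting these cycles suitably, we get $V_1,V_2\in H_2(X)$ with $V_i\cdot R_{\gamma_k}=\delta_{ik}$.

Let $\lambda'\in\cH$ be a lift of the class $(1,a)$ and put $\rho=h-e\lambda'\in\ker\pi$. No prime factor of $e$ divides $\rho$ in $H_2(X)$, because $h$ is primitive. Choose $q'$ with $qq'\equiv1\bmod e$ and set
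\begin{equation*}
T'=q'\rho+e(x_1R_{\gamma_1}+x_2R_{\gamma_2}).
\end{equation*}
By the Chinese remainder theorem we can choose the integers $x_i$ so that every common prime factor of $T'\cdot V_1$ and $T'\cdot V_2$ divides $e$. Then $T'$ is primitive. As $\rho-qT'\in e\ker\pi$, we can change the lift $\lambda'$ so that $h=e\lambda'+qT'$.

A lift of the class $(0,1)$ has intersection number $1$ with $\lambda'$ and $0$ with $T'$. So $\lambda',T'$ is a basis of a primitive sublattice. By Proposition \ref{prop orbit}, a diffeomorphism maps $A=u\lambda+tT$ to $u\lambda'+tT'$. If $u=0$, this class is represented by a torus by Proposition \ref{prop glue}(1). If $u>0$, apply Proposition \ref{prop glue}(2) to a general curve of bidegree $(u,ua)$.
\end{proof}

For a definite class the Hodge index theorem prevents $A_S$ and $\ell$ from being algebraic on the same $K3$ surface. We shall use a hyperk\"ahler rotation, after which $Z$ is almost Lagrangian and $A_S$ is ample. Sections of a very positive line bundle can be prescribed approximately along such a surface. This idea is used for isotropic submanifolds by Borthwick-Paul-Uribe \cite{BPU} and Auroux-Gayet-Mohsen \cite{AGM}. We need the following version with double points and varying data.

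\begin{lem}\label{lem sections}
Let $(J_i,\sigma_i)$ be K\"ahler structures on a closed 4-manifold that converge smoothly to a K\"ahler structure. Let $\cL_i$ be Hermitian holomorphic line bundles with Chern forms $t_i\sigma_i$, where $t_i\to\infty$. Let $\nu_i$ be immersions of a closed surface $\tilde Z$ that converge smoothly to an immersion with only transverse double points, and let $s_i$ be sections of $\nu_i^*\cL_i$. Assume that
\begin{enumerate}
\item the forms $t_i\nu_i^*\sigma_i$ and the sections $s_i$ are bounded in every $C^q$-norm;
\item $|s_i|=1$ on a fixed neighbourhood of the preimages of the double points, and $s_i$ takes the same value at the two preimages of each double point of $\nu_i$.
\end{enumerate}
Then for large $i$ the bundle $\cL_i$ has no base points, and it has a holomorphic section $u_i$ with the following property. On a smaller fixed neighbourhood of the preimages of the double points $\re(\nu_i^*u_i/s_i)>0$, and outside it $\nu_i^*u_i-s_i\to0$ in $C^1$.
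\end{lem}
\begin{proof}
We drop the index. All constants are independent of $i$. For nearby points $x,y$ let $\tau(x,y)\colon\cL_y\to\cL_x$ be parallel transport along the short geodesic. As a function of $x$ it satisfies $\nabla\tau=-2\pi\sqrt{-1}\,t\lambda_y\tau$, where $\lambda_y$ is the radial primitive of $\sigma$ centred at $y$. Since $\sigma$ has type $(1,1)$, we can solve $\bar\partial_x\psi(x,y)=-2\pi\sqrt{-1}\,\lambda_y^{0,1}$. After subtracting a holomorphic polynomial of degree two we have
\begin{equation*}
\psi(x,y)=\tfrac\pi2\dist(x,y)^2+O(\dist(x,y)^3).
\end{equation*}
Both conditions are preserved by a partition of unity in $y$. We thus get $\psi$ on a fixed neighbourhood of the diagonal, with bounded derivatives and with $\re\psi\geq\dist^2$. The section $e^{-t\psi}\tau$ is holomorphic in $x$. Let $\kappa$ be a cut-off function supported in this neighbourhood and equal to $1$ near the diagonal. Define
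\begin{equation*}
\tilde u(x)=\frac t2\int_{\tilde Z}\kappa(x,\nu q)\,e^{-t\psi(x,\nu q)}\,\tau(x,\nu q)\,s(q)\,dq,
\end{equation*}
using the induced area form. Then $\bar\partial\tilde u$ and its derivatives are exponentially small in $t$. By H\"ormander's $L^2$-estimate, and elliptic estimates on balls of radius $t^{-1/2}$, there is a holomorphic section $u$ that differs from $\tilde u$ by an exponentially small term in $C^1$. The same correction applied to $\kappa e^{-t\psi}\tau$ gives a holomorphic section that is non-zero at $y$, so there are no base points.

We evaluate $\tilde u$ at $\nu(p)$, first taking only the part of the integral with $q$ near $p$. There $\tau(\nu p,\nu q)$ equals parallel transport along the short geodesic in $\tilde Z$ times $e^{\sqrt{-1}\,t\vartheta(p,q)}$. The function $\vartheta$ is a multiple of the $\sigma$-area between the two paths, so it has bounded derivatives and vanishes to third order on the diagonal. Substitute $q=\exp_p(\xi/\sqrt t)$. The total exponent becomes $-\frac\pi2|\xi|^2$ plus a term which, together with its derivative in $p$, is $O(t^{-1/2}|\xi|^3)$. Since $\int_{\mathbb{R}^2}e^{-\pi|\xi|^2/2}d\xi=2$, assumption (1) shows that this part of the integral is $s+O(t^{-1/2})$ in $C^1$. Away from the double points the rest is exponentially small.

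Near a double point there is a second term $u''$, coming from the other branch. Let $\delta$ be $\sqrt t$ times the distance from $\nu(p)$ to the double point. Rescaling by $\sqrt t$ and taking absolute values in the integral, we get from transversality
\begin{equation*}
|u''|\leq e^{-c_1\delta^2}+o(1)
\end{equation*}
uniformly, with $c_1>0$. At the double point itself $u''=s+o(1)$, by the previous paragraph and assumption (2). Also $|\nabla u''|\leq c_2\sqrt t$. Hence
\begin{equation*}
|u''/s-1|\leq c_3\delta+o(1).
\end{equation*}
Using the second estimate for $\delta\leq1/c_3$ and the first otherwise, we see that $\re(1+u''/s)$ is bounded below by a positive constant.
\end{proof}

\begin{prop}\label{prop definite}
There is a constant $C$, depending only on $d$, such that every primitive class with $A^2-(h\cdot A)^2/d\geq C$ is sharp.
\end{prop}
\begin{proof}
Let $A_i$ be a sequence of primitive classes for which the left side tends to infinity. We show that some $A_i$ is sharp, passing freely to subsequences. Write $A_i$ as in \eqref{eqn normal}, with $b$ independent of $i$. We may assume that either $h\cdot A_i=0$ for all $i$, or $h\cdot A_i=k+dv_i$ with $v_i\geq0$ and a fixed $k$ between $1$ and $d$. In the first case put $k=v_i=0$.

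{\em Choice of the models.} In \eqref{eqn K3 classes} we take
\begin{equation*}
\beta_i=a_i(\mathsf e_2+\mathsf f_2)+\mathsf e_3+(c_i-a_i^2)\mathsf f_3,\qquad a_i=\lfloor\sqrt{c_i}\rfloor.
\end{equation*}
The projection of $B_{S,i}$ to $\ell^\perp$ has coordinates of size $O(\sqrt{c_i})$. Its square $2c_i-b^2/d$ is at least $\max(1/d,\,2c_i-d)$. So its positive multiples $w_i$ of square $1$ are bounded, and we may assume $w_i\to w$. The class $A_i^0=A_{S,i}-v_i\ell$ has the form $\frac kd\ell+y_iw_i$ with $y_i\to\infty$.

Choose a very general real vector $w'$ of square $1$ orthogonal to $\ell$ and $w$. A marked $K3$ surface $S$ with period $w+\sqrt{-1}\,w'$ has Picard group $\Z\ell$. Changing the sign of the marking if necessary, $\ell$ is ample, and we get a model $(S,Z)$. Choose $w_i'\to w'$ of square $1$ orthogonal to $\ell$ and $w_i$. Let $S_i\to S$ be the deformations with periods $w_i+\sqrt{-1}\,w'_i$. The sections of $\ell$ extend to nearby fibres, and ordinary singularities are stable. So the projection of $S$ deforms to give models $(S_i,Z_i)$, and the normalizations of the $Z_i$ converge smoothly as immersions. If $k>0$, choose in addition a general hyperplane section of $S$ and deform it to $C_i\subset S_i$. Let $\nu_i\colon\tilde Z\to S_i$ be the normalization of $Z_i\cup C_i$ if $k>0$, and of $Z_i$ if $k=0$.

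{\em Rotation.} Give $S_i$ the Ricci-flat metric with K\"ahler form $\omega_i$ in the class $\ell/\sqrt d$. Let $\Omega_i$ be the holomorphic 2-form in the class $w_i+\sqrt{-1}\,w_i'$. These data converge smoothly. With $t_i^2=k^2/d+y_i^2$, the form $\sigma_i$ defined by
\begin{equation*}
t_i\sigma_i=\frac k{\sqrt d}\,\omega_i+y_i\re\Omega_i
\end{equation*}
is the K\"ahler form of a complex structure $J_i$ in the twistor family, and $(J_i,\sigma_i)$ converges. The class of $t_i\sigma_i$ is $A_i^0$, so this form is the Chern form of a $J_i$-holomorphic line bundle $\cL_i$. The form $\Omega_i$ vanishes on complex curves of $S_i$. Hence $t_i\nu_i^*\sigma_i=(k/\sqrt d)\,\nu_i^*\omega_i$ converges.

The space of flat unitary connections on $\tilde Z$ modulo gauge is compact. We may therefore assume that the bundles $\nu_i^*\cL_i$ converge with their connections. The limit has non-negative degree on each component. Choose a section of it that has only non-degenerate positive zeros and has length $1$ near the preimages of the nodes. Multiplying it by functions of modulus $1$ with bounded derivatives, we get sections $s_i$ that satisfy the assumptions of Lemma \ref{lem sections}.

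Let $u_i$ be given by that lemma. By Bertini's theorem we may assume that its zero set $\Gamma_i$ is smooth. It is an ample curve in a $K3$ surface, so it is connected and $-\chi(\Gamma_i)=(A_i^0)^2$. For large $i$ it avoids the nodes and meets the image of $\nu_i$ transversely and positively.

{\em The case $k>0$.} Take the union of $\Gamma_i$ and $v_i$ general hyperplane sections close to $C_i$. All its double points are positive and lie off $Z_i$. Smoothing them gives a positive surface in the class $A_{S,i}$. It is connected because $\Gamma_i\cdot C_i=k>0$. By Lemma \ref{lem transfer}, $A_i$ is sharp.

{\em The case $k=0$.} Now $\Gamma_i$ misses $Z_i$, and we have to control its rim component. The sections $u_i$ and $s_i$ give homotopic trivializations of $\cL_i$ on the nodal curve $Z_i$. The class of $\Gamma_i$ in $H_2(S_i\setminus Z_i)=H^2(S_i,Z_i)$ is the corresponding relative Chern class. Multiplying $s_i$ by a map $Z_i\to S^1$ changes it by the coboundary of a class in $H^1(Z_i)$. By the exact sequence of the pair and Proposition \ref{prop glue}(3), we can change $\theta(\Gamma_i)$ in this way by any element of $\ker\pi$. Finitely many such maps give all changes modulo $d\ker\pi$, and using only these keeps the $s_i$ bounded. Hence, for a lift $B_i'\in\cH$ of $B_{S,i}$, we can arrange that
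\begin{equation*}
\theta(\Gamma_i)=j_ih+m_iB_i'+d\rho_i,\qquad\rho_i\in\ker\pi.
\end{equation*}
Since $A_i$ is primitive and $j_id+m_ib=0$, the integer $m_i$ divides $d$. We can therefore absorb $d\rho_i$ into the choice of $B_i'$. The class $\theta(\Gamma_i)$ is sharp by Proposition \ref{prop glue}(3). It is the image of $A_i$ under a diffeomorphism, by Remark \ref{rem primitive} and Proposition \ref{prop orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hyp}]
Part (1) follows from Propositions \ref{prop hyperbolic} and \ref{prop degenerate}. Let $A$ be a primitive class with $A^2\geq0$ and $h\cdot A\geq0$ that is not sharp. By part (1), Proposition \ref{prop definite} and \eqref{eqn disc},
\begin{equation*}
0<m^2(2cd-b^2)<dC.
\end{equation*}
This leaves finitely many triples $(m,b,c)$. Fix one of them and a corresponding class $B$. By Auroux's extension of Donaldson's theorem \cite{Au}, for a fixed line bundle $\mathcal{E}$ on $X$ and all large $j$, the first Chern class of $\mathcal{E}\otimes\mathcal{O}_X(j)$ is represented by a connected surface that is symplectic for the Fubini-Study form. So $jh+mB$ is sharp for all large $j$. The condition $h\cdot A\geq0$ bounds $j$ from below. Thus only finitely many quadruples $(j,m,b,c)$ remain, and each gives one class up to diffeomorphism by Proposition \ref{prop orbit}. The statement about multiples is Lemma \ref{lem multiple}.
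\end{proof}

\end{document}
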